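\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{De Giorgi type results for quasilinear symmetric systems via slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the symmetric system
$$-\div(\Phi'(|\nabla u_i|^2)\nabla u_i)=H_i(u)\quad\text{in }\R^n,\qquad i=1,\dots,m,$$
with a general nonlinearity. We give a short proof of Fazly's theorem that
bounded stable solutions in $\R^2$ and bounded $H$-monotone solutions in
$\R^3$, with bounded gradient, are one-dimensional and have parallel gradients.

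The new step holds in every dimension. If the limit of an $H$-monotone solution
as $x_n\to+\infty$ is independent of $x_1$, then freezing the variable $x_1$
lowers the energy in a cube of side $2R$ by at most $CR^{n-1}$. On averaging
over the frozen value, the potential cancels and a bound for $\partial_{x_1}u$
remains. This replaces the estimate of the full energy, together with the
analysis of ordinary differential equations on which that estimate depends.
Degenerate and singular operators need no separate treatment.
\end{abstract}

\maketitle

\noindent
{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J47, 35J62, 35J92, 35B08.}\\
{\it\footnotesize Keywords: Quasilinear elliptic systems, De Giorgi's conjecture, monotone and stable solutions, energy comparison.}

\tableofcontents

\section{Introduction}

In \cite{f}, Fazly investigated entire solutions $u:\R^n\to\R^m$ of
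\begin{equation}\label{main}
-\div(\Phi'(|\nabla u_i|^2)\nabla u_i)=H_i(u)\quad\text{in }\R^n,\qquad i=1,\dots,m,
\end{equation}
where $H\in C^1(\R^m;\R^m)$. Our subject is the De Giorgi type result of that
paper, \cite[Theorems 4.1 and 4.2]{f}, which is proved below under the same
numbers. By a solution we mean a $C^2$ solution.

As in \cite{f}, the function $\Phi\in C([0,\infty))\cap C^2((0,\infty))$
vanishes at zero and satisfies $\Phi'(s)>0$ and $\Phi'(s)+2s\Phi''(s)>0$ for
$s>0$. For $q\in\R^n\setminus\{0\}$ and $t\neq0$ set
$$a(q):=\Phi'(|q|^2)q,\qquad \A(q):=Da(q)=\Phi'(|q|^2)I+2\Phi''(|q|^2)\,q\otimes q,\qquad b(t):=t\Phi'(t^2).$$
The eigenvalues $\Phi'(|q|^2)$ and $b'(|q|)$ of $\A(q)$ are positive. Thus
$\frac12\Phi(|q|^2)$ is convex, and its gradient $a$ is bounded on bounded
sets. We assume throughout that
\begin{equation}\label{zero}
|q|^2|\A(q)|\ \text{ stays bounded as } q\to0 .
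\end{equation}
This is automatic when $\Phi$ is $C^2$ up to the origin. It also admits every
$p$-Laplacian, and it is implicit in the proof of \cite[Theorem 4.1]{f}. In
three dimensions we use the following stronger condition.
\begin{enumerate}
\item[] Condition (C). There is $p>1$ such that for every $\Lambda>0$, with
positive constants depending on $\Lambda$,
$$c|q|^{p-2}I\le \A(q)\le C|q|^{p-2}I\qquad\text{for } 0<|q|\le\Lambda .$$
\end{enumerate}
It follows from either of the conditions (A) and (B) that \cite{f} takes from
Caffarelli, Garofalo and Segala \cite{cgs}. Indeed, on bounded sets these make
the eigenvalues of $\A(q)$ comparable to $(\epsilon+|q|)^{-1}$ and to
$(\epsilon+|q|)^{p-2}$, respectively, for some $\epsilon\ge0$. When
$\epsilon>0$, both give (C) with exponent $2$. When $\epsilon=0$, (B) gives (C)
directly, while (A) cannot occur, because a positive function $b$ cannot satisfy
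$b'(t)\ge c/t$ near zero.

\begin{dfn}
System \eqref{main} is symmetric if $\partial_jH_i=\partial_iH_j$ for all $i,j$.
In this case $H=\nabla\tilde H$, and the energy of a map $w$ in a set $P$ is
$$E(w;P):=\int_P e(w),\qquad e(w):=\frac12\sum_{i=1}^m\Phi(|\nabla w_i|^2)-\tilde H(w).$$
\end{dfn}

All systems below are symmetric. For such systems, the standing assumption
$\partial_iH_j\,\partial_jH_i>0$ that \cite{f} places on the nonlinearity gives
\begin{equation}\label{coupled}
\partial_jH_i\neq0\qquad\text{for } i\ne j .
\end{equation}
We need this only on the smallest closed box $K\subset\R^m$ that contains the
range of a given bounded solution. Write $\Omega_i:=\{\nabla u_i\ne0\}$ and
$\A_i:=\A(\nabla u_i)$. Differentiating \eqref{main} shows that every
directional derivative of $u$ is a weak solution of
\begin{equation}\label{L}
-\div(\A_i\nabla\phi_i)=\sum_{j=1}^m\partial_jH_i(u)\phi_j\quad\text{in }\Omega_i,\qquad i=1,\dots,m.
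\end{equation}

\begin{dfn}\label{stable}
A solution $u$ is stable if \eqref{L} has a weak solution
$\phi\in C^1(\R^n;\R^m)$ whose components vanish nowhere and satisfy
$$h_{ij}:=\partial_jH_i(u)\phi_i\phi_j>0\quad\text{in }\R^n\qquad\text{for } i\neq j .$$
It is $H$-monotone if this holds with $\phi=\partial_{x_n}u$.
\end{dfn}

In \cite{f} the sign conditions are imposed for $i=j$ as well. We do not use
this extra hypothesis, which would exclude the transition layers of the
Allen--Cahn equation; see also Remark \ref{diag}.

De Giorgi's conjecture was proved for $n=2$ by Ghoussoub and Gui \cite{gg}, by
means of a Liouville theorem of Berestycki, Caffarelli and Nirenberg
\cite{bcn}. For $n=3$ it was proved by Ambrosio and Cabr\'e \cite{ac}, and with
a general nonlinearity by Alberti, Ambrosio and Cabr\'e \cite{aac}. Farina,
Sciunzi and Valdinoci \cite{fsv} treated quasilinear equations through the
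geometric inequality of Sternberg and Zumbrun \cite{sz}, and Sciunzi and Vuono
\cite{sv} have recently extended that approach to anisotropic operators.
Semilinear systems were considered by Fazly and Ghoussoub \cite{fg}. The recent
preprints \cite{cf,ll,oa} reach higher dimensions, but they concern the scalar
Allen--Cahn equation.

In three dimensions, the established proofs for a general nonlinearity bound
the full energy in $B_R$ by $CR^2$, with the potential normalized to be
nonnegative on the range of $u$. The normalization is the delicate point. For
$m=1$ one shows that both limits of $u$ as $x_3\to\pm\infty$ are
one-dimensional, classifies the solutions of the resulting ordinary
differential equation, and combines this with a minimality property of $u$; see
\cite{aac,fsv}. In \cite{fg,f} the energy bound for the limit is inferred from
its being one-dimensional. That inference requires $\tilde H$ to approach, at
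both ends of the profile, its supremum over the range of $u$, and this is not
verified there.

We avoid the issue by comparing $u$ with its own slices $u(y,x_2,\dots,x_n)$.
On average over $y$ they have exactly the same potential energy as $u$, so no
normalization is needed. The comparison controls a single derivative of $u$,
which is enough to remove one variable. All we need to know about the limits is
that one of them is constant in one direction. The proof uses no classification
of profiles, stability of the limits, maximum principle or existence theory for
minimizers. Moreover, one Caccioppoli inequality does the work of the stability
inequality, the geometric Poincar\'e inequality and the linear Liouville
theorem of \cite{f}.

The only result we quote is the interior estimate of Tolksdorf \cite{t}; see
also DiBenedetto \cite{db}. It is used, as in the earlier proofs, to make
translates of $u$ converge in $C^1_{loc}$.

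\begin{thmA}
Let $p>1$ and let $a\in C(\R^n;\R^n)$ be $C^1$ away from the origin, with
$a(0)=0$, $Da$ symmetric, and $c|q|^{p-2}I\le Da(q)\le C|q|^{p-2}I$ for all
$q\ne0$. If $v\in W^{1,p}(B_2)$ is a weak solution of $-\div a(\nabla v)=f$ and
$|v|,|f|\le M$, then $\|v\|_{C^{1,\alpha}(B_1)}\le C'$, where $\alpha>0$ and
$C'$ depend only on $n,p,c,C,M$.
\end{thmA}

Section \ref{seclin} contains the Caccioppoli inequality and the Liouville
theorem that follows from it. In Section \ref{secslice} we compare a monotone
solution with its slices, and in Section \ref{secde} we deduce the symmetry
results. Constants $c,C>0$ may depend on $n,m,\Phi,H$ and $u$, but on nothing
else. We use twice the nondecreasing function
$$S_t(r):=\operatorname{sign}(r)\,(|r|-t)^+,\qquad t\ge0 .$$

\section{A Caccioppoli inequality and a Liouville theorem for systems}\label{seclin}

This section is the quotient argument of \cite{bcn,gg,ac}, with the
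symmetrization for systems found in \cite{fg,f}. As in \cite{sv}, a truncation
keeps the test functions away from critical points.

\begin{lemma}\label{cacc}
Let $u$ be a stable solution of \eqref{main}, let $\xi\in\R^n$, and set
$\psi_i:=\xi\cdot\nabla u_i$ and $\sigma_i:=\psi_i/\phi_i$. If $\eta$ is
Lipschitz, has compact support and equals $1$ on an open set $G$, then
\begin{equation}\label{cac}
\sum_i\int_{G\cap\Omega_i}\phi_i^2\A_i\nabla\sigma_i\cdot\nabla\sigma_i
+\sum_{i<j}\int_G h_{ij}(\sigma_i-\sigma_j)^2
\le\sum_i\int_{\Omega_i}\psi_i^2|\A_i||\nabla\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support in $\Omega_i$. Test equation
\eqref{L} for $\psi_i$ with $\phi_i\zeta$, test the one for $\phi_i$ with
$\psi_i\zeta$, and subtract. This gives
$$\int_{\Omega_i}\phi_i^2\A_i\nabla\sigma_i\cdot\nabla\zeta=\sum_{j\neq i}\int h_{ij}(\sigma_j-\sigma_i)\zeta .$$
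For $\delta>0$ put $\tau_i:=S_\delta(\sigma_i)$. The closed set
$\{|\sigma_i|\ge\delta\}$ lies in $\Omega_i$, so we may take
$\zeta=\tau_i\eta^2$. Since $\nabla\sigma_i=\nabla\tau_i$ where $\tau_i\ne0$,
and $h_{ij}=h_{ji}$, summation over $i$ yields
$$\sum_i\int_{\Omega_i}\phi_i^2\A_i\nabla(\tau_i\eta)\cdot\nabla(\tau_i\eta)
+\sum_{i<j}\int h_{ij}(\sigma_i-\sigma_j)(\tau_i-\tau_j)\eta^2
=\sum_i\int_{\Omega_i}\phi_i^2\tau_i^2\A_i\nabla\eta\cdot\nabla\eta .$$
The integrands on the left are nonnegative, and $\phi_i^2\tau_i^2\le\psi_i^2$.
Restrict the left-hand side to $G$, let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

\begin{prop}\label{liou}
In the setting of Lemma \ref{cacc}, suppose that
\begin{equation}\label{growth}
\sum_i\int_{B_R\cap\Omega_i}\psi_i^2|\A_i|=O(R^2)\qquad\text{as } R\to\infty .
\end{equation}
Then $\psi=\lambda\phi$ for some $\lambda\in\R$.
\end{prop}

\begin{proof}
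Use \eqref{cac} with $G=B_R$ and
\begin{equation}\label{log}
\eta_R(x):=\min\Big\{1,\Big(2-\frac{\log|x|}{\log R}\Big)^+\Big\}.
\end{equation}
The set $B_{R^2}\setminus B_R$ is covered by $O(\log R)$ dyadic annuli, each of
which contributes $O(1/\log^2R)$ to the right-hand side. Letting $R\to\infty$,
we find that all the $\sigma_i$ coincide and that $\nabla\sigma_i=0$ in
$\Omega_i$. Outside $\Omega_i$ we have $\sigma_i=0$. Hence
$\nabla(\sigma_i^2)=0$ in $\R^n$, and the continuous function $\sigma_i$ is
constant.
\end{proof}

\section{Energy comparison for $H$-monotone solutions}\label{secslice}

In this section $n\ge2$ is arbitrary, $u$ is a bounded $H$-monotone solution
with bounded gradient, and \eqref{coupled} holds on $K$. Changing the signs of
some components of $u$, and of the corresponding variables of $\tilde H$, we
arrange that every $u_i$ increases in $x_n$. For $i\ne j$ the function
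$\partial_jH_i$ is then positive on the range of $u$, and it does not vanish on
$K$. Therefore
\begin{equation}\label{coop}
\partial_{x_n}u_i>0\ \text{ in }\R^n,\qquad \partial_jH_i>0\ \text{ on } K\ \text{ for } i\neq j .
\end{equation}
Inequalities, maxima and minima in $\R^m$ are taken componentwise, and
$|d|:=\sum_i|d_i|$ for $d\in\R^m$. We set
$$\bar u(x):=\lim_{t\to+\infty}u(x+te_n),\qquad\text{so that } u_i<\bar u_i\ \text{ for every } i .$$

The first lemma says that cutting a map by a solution does not raise its
energy, apart from a boundary term and a quadratic error.

\begin{lemma}\label{cut}
Let $P\subset\R^n$ be a compact box, let $w:P\to K$ be Lipschitz, and let $U$
be a translate of $u$. If $z=\max(w,U)$ or $z=\min(w,U)$, then
$$E(z;P)\le E(w;P)+C\int_{\partial P}|z-w|+C\int_P|z-w|^2 .$$
\end{lemma}

\begin{proof}
Put $d:=z-w$. On the set $\{d_i\neq0\}$ we have $z_i=U_i$, and $\nabla d_i=0$
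almost everywhere outside it. So convexity gives
$$\tfrac12\Phi(|\nabla z_i|^2)-\tfrac12\Phi(|\nabla w_i|^2)\le a(\nabla U_i)\cdot\nabla d_i\quad\text{a.e.}$$
In the case of the maximum, $d\ge0$ and $z\ge U$, so \eqref{coop} gives
$H_i(z)\ge H_i(U)$ wherever $z_i=U_i$. In the case of the minimum these three
inequalities are reversed. In both cases $H_i(z)d_i\ge H_i(U)d_i$, and by
Taylor's formula on $K$,
$$\tilde H(w)-\tilde H(z)\le-H(z)\cdot d+C|d|^2\le -H(U)\cdot d+C|d|^2 .$$
Adding these inequalities and using \eqref{main} for $U$, we obtain
$$e(z)-e(w)\le\sum_i\div\big(d_i\,a(\nabla U_i)\big)+C|d|^2\quad\text{a.e.}$$
Integrate over $P$ and recall that $a(\nabla u_i)$ is bounded.
\end{proof}

When we make many small cuts, all upward or all downward, the boundary terms
telescope and the quadratic errors become negligible. We do this twice.
Horizontal translates raise a slice of $u$ to a map between $u$ and $\bar u$,
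and vertical translates lower that map to $u$. The second step is a discrete,
one-sided form of the minimality of monotone solutions proved in \cite{aac},
with the boundary term handled as in \cite{ac}. Comparison with slices is a
familiar device for minimizers in cylinders. To our knowledge the first step,
which makes it available for monotone solutions, is new.

\begin{prop}\label{slice}
Suppose that $\bar u$ is independent of $x_1$. Let $R\ge1$, $Q:=[-R,R]^n$ and
$v^y(x):=u(y,x_2,\dots,x_n)$. Then
\begin{equation}\label{comp}
E(u;Q)\le E(v^y;Q)+CR^{n-1}\qquad\text{for all } |y|\le R .
\end{equation}
Consequently,
\begin{equation}\label{dir}
\sum_i\int_Q\Big[\Phi\big(|\nabla u_i|^2\big)-\Phi\big(|\nabla u_i|^2-|\partial_{x_1}u_i|^2\big)\Big]\le CR^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1.} For $0\le t\le2R$ define
$$U^t(x):=u\big(y+S_t(x_1-y),x_2,\dots,x_n\big).$$
This map equals $v^y$ on the slab $\{|x_1-y|\le t\}$, and on each side of the
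slab it is a translate of $u$. On $Q$ we have $U^{2R}=v^y$, $U^0=u$ and
$|U^t-U^s|\le C|t-s|$. Fix an integer $N\ge R^3$, put $t_k:=2R(1-k/N)$, and
define on $Q$
$$w^0:=v^y,\qquad w^k:=\max(w^{k-1},U^{t_k}),\qquad k=1,\dots,N .$$
Since $w^{k-1}\ge U^{t_{k-1}}$, we have $|w^k-w^{k-1}|\le CR/N$. Since
$w^{k-1}\ge v^y$, we have $w^k=w^{k-1}$ on $\{|x_1-y|\le t_k\}$. Apply Lemma
\ref{cut} on the boxes $Q\cap\{\pm(x_1-y)\ge t_k\}$, omitting any with empty
interior. The faces that lie in the slab contribute nothing, so
$$E(w^k;Q)\le E(w^{k-1};Q)+C\int_{\partial Q}|w^k-w^{k-1}|+\frac{CR^{n+2}}{N^2}.$$
The $w^k$ are nondecreasing in $k$ and take values in $K$, so
$\sum_k|w^k-w^{k-1}|=|w^N-w^0|\le C$. Hence $w:=w^N$ satisfies
\begin{equation}\label{up}
E(w;Q)\le E(v^y;Q)+CR^{n-1}.
\end{equation}

{\it Step 2.} We have $w\ge U^0=u$. Because $\bar u$ is independent of $x_1$,
we also have $U^t_i<\bar u_i$ for all $t$ and $i$, and so $w_i<\bar u_i$ on
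$Q$. The relatively open sets
$\{x\in Q: w_i(x)<u_i(x+te_n)\text{ for all } i\}$ therefore cover $Q$, and
they increase with $t$. By compactness, $w\le u(\cdot+Te_n)$ on $Q$ for some
$T>0$. For an integer $M\ge1$ put $s_k:=T(1-k/M)$ and
$$z^k:=\min\big(w,u(\cdot+s_ke_n)\big),\qquad k=0,\dots,M .$$
Then $z^0=w$, $z^M=u$, $z^k=\min(z^{k-1},u(\cdot+s_ke_n))$ and
$|z^k-z^{k-1}|\le CT/M$. Applying Lemma \ref{cut} on $Q$ and summing as before,
we get
$$E(u;Q)\le E(w;Q)+CR^{n-1}+\frac{CR^nT^2}{M}.$$
Let $M\to\infty$ and use \eqref{up}. This proves \eqref{comp}.

Finally, Fubini's theorem gives
$$\frac1{2R}\int_{-R}^RE(v^y;Q)\,dy=\int_Q\Big[\frac12\sum_i\Phi\big(|\nabla u_i|^2-|\partial_{x_1}u_i|^2\big)-\tilde H(u)\Big].$$
When \eqref{comp} is averaged over $y$, the terms containing $\tilde H$ cancel
and \eqref{dir} remains.
\end{proof}

\section{De Giorgi type results in two and three dimensions}\label{secde}

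In the plane, Proposition \ref{liou} gives the symmetry and the angle between
the gradients at once.

\begin{thm}\label{thm2}
Let $u$ be a stable solution of the symmetric system \eqref{main} in $\R^2$,
with bounded gradient. Then $u(x)=u^*(\omega\cdot x)$ for a unit vector
$\omega$ and a map $u^*:\R\to\R^m$. Unless $u$ is constant, no $\nabla u_i$
vanishes anywhere, and for $i\neq j$ the vectors $\nabla u_i$ and $\nabla u_j$
form the angle $\arccos\big(|\partial_jH_i(u)|/\partial_jH_i(u)\big)$.
\end{thm}

\begin{proof}
By \eqref{zero} the integrand in \eqref{growth} is bounded, so Proposition
\ref{liou} applies with $\xi=e_1$ and with $\xi=e_2$. Hence there is
$\gamma\in\R^2$ such that $\nabla u_i=\phi_i\gamma$ for all $i$. Every claim
follows, since $\phi_i\phi_j$ has the sign of $\partial_jH_i(u)$.
\end{proof}

In three dimensions we must check the hypothesis of Proposition \ref{slice}.
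For this we use Lemma \ref{cacc} on long cylinders, where it yields a weak form
of the inequality of \cite{sz}. Cutoffs of this kind appear in \cite{fg}, and
the closing argument with level lines follows \cite{fsv}.

\begin{lemma}\label{limit}
Let $n=3$, let $u$ be as in Section \ref{secslice}, and assume (C). After a
rotation of the variables $x'=(x_1,x_2)$, the limit $\bar u$ is independent of
$x_1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound all the $|\nabla u_i|$. Redefine $b$ beyond $\Lambda$ by
$b'(t)=b'(\Lambda)(t/\Lambda)^{p-2}$. This does not affect the equation for
$u$, and $a(q)=b(|q|)q/|q|$ now satisfies the hypotheses of Theorem A. Hence
$u(\cdot+te_3)\to\bar u$ in $C^1_{loc}$ as $t\to+\infty$.

Put $\phi:=\partial_{x_3}u$, $\nu_i:=\nabla u_i/|\nabla u_i|$ and
$\rho_i:=|\nabla u_i|/\phi_i$. The quotients $\sigma_i$ for $\xi=e_1,e_2,e_3$
are the components of $\rho_i\nu_i$. As the $\nu_i$ are unit vectors,
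$$|\nabla(\rho_i\nu_i)|^2\ge\rho_i^2|\nabla\nu_i|^2,\qquad |\rho_i\nu_i-\rho_j\nu_j|^2\ge\rho_i\rho_j|\nu_i-\nu_j|^2 .$$
Summing \eqref{cac} over these three directions and using (C) and \eqref{coop},
we obtain
$$\int_GD\le C\int_{\R^3}|\nabla\eta|^2,\qquad
D:=\sum_i|\nabla u_i|^p|\nabla\nu_i|^2+\sum_{i<j}|\nabla u_i||\nabla u_j||\nu_i-\nu_j|^2 .$$
For an integer $k\ge2$ set $T:=k^3$ and $\eta:=\eta_k(x')\chi(x_3)$. Here
$\eta_k$ is the planar cutoff \eqref{log}, and $\chi$ equals $1$ on $[T,2T]$,
vanishes outside $[0,3T]$ and is affine on the two remaining intervals. Then
$$\int_{\R^3}|\nabla\eta|^2\le\frac{6\pi T}{\log k}+\frac{2\pi k^4}{T}\le\frac{CT}{\log k}.$$
So there is an integer $t_k\in[T,2T)$ with
$$\int_{\{|x'|<k\}\times(0,1)}D(x+t_ke_3)\,dx\le\frac{C}{\log k}.$$
Regard $\bar u$ as a map on $\R^2$, and let $B$ be a closed disc on which
$\nabla\bar u_i\ne0$. On $B\times(0,1)$ the maps $\nu_i(\cdot+t_ke_3)$ converge
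uniformly to $\bar\nu_i:=\nabla\bar u_i/|\nabla\bar u_i|$, and their gradients
tend to zero in $L^2$. Thus $\bar\nu_i$ is locally constant on
$\{\nabla\bar u_i\neq0\}$. Likewise, the second sum in $D$ shows that
$\bar\nu_i=\bar\nu_j$ wherever both are defined.

Suppose that $q:=\nabla\bar u_i(x_0')\ne0$, and let $\ell$ be the line through
$x_0'$ orthogonal to $q$. Near any point where $\nabla\bar u_i=q$, the function
$\bar u_i$ depends only on $q\cdot x'$. So $\ell\cap\{\nabla\bar u_i=q\}$ is
open and closed in $\ell$, and equals $\ell$. If two such lines meet, whether
they belong to the same component or not, their normals agree at the common
point. Hence all these lines are parallel, and there is a direction orthogonal
to every $\nabla\bar u_i$ at every point.
\end{proof}

\begin{thm}\label{thm3}
Let $u$ be a bounded $H$-monotone solution of the symmetric system \eqref{main}
in $\R^3$, with bounded gradient. Assume that \eqref{coupled} holds on $K$ and
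that $\Phi$ satisfies (C), as it does under (A) or (B). Then
$u(x)=u^*(\omega\cdot x)$ for a unit vector $\omega$ and a map
$u^*:\R\to\R^m$. For $i\ne j$ the vectors $\nabla u_i$ and $\nabla u_j$ form
the angle $\arccos\big(|\partial_jH_i(u)|/\partial_jH_i(u)\big)$.
\end{thm}

\begin{proof}
The statement is unaffected by the changes of sign that lead to \eqref{coop}.
By Lemma \ref{limit} and Proposition \ref{slice}, we may assume that
\eqref{dir} holds. Since $\Phi'(|q|^2)$ is an eigenvalue of $\A(q)$, condition
(C) gives
$$\Phi(s)-\Phi(s-r)\ge\int_{s-r/2}^s\Phi'\ge c\,r\,s^{(p-2)/2}\qquad\text{for } 0\le r\le s,\quad 0<s\le\Lambda^2 .$$
Take $s=|\nabla u_i|^2$ and $r=|\partial_{x_1}u_i|^2$. Then \eqref{dir} and (C)
yield
$$\sum_i\int_{B_R}|\partial_{x_1}u_i|^2|\A_i|\le CR^2\qquad\text{for } R\ge1 .$$
By Proposition \ref{liou}, $\partial_{x_1}u=\lambda\,\partial_{x_3}u$ for some
$\lambda\in\R$. So $u$ is constant along $e_1-\lambda e_3$, and its restriction
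to the orthogonal plane solves \eqref{main} in two dimensions. This restriction
is stable, because $\partial_{x_3}u$ is one of its directional derivatives.
Theorem \ref{thm2} completes the proof.
\end{proof}

We end with a comment on the hypotheses, which plays no part in the proofs
above.

\begin{rem}\label{diag}
We have read the standing assumption of \cite{f} as a condition on $H$. One
could instead impose all the sign conditions printed there, including those
with $i=j$, only along $u$. Under that reading the three-dimensional statement
also holds, because no such solution exists.

Indeed, after the changes of sign, $H_1(u)$ would be strictly increasing in
$x_3$. The proof of Lemma \ref{limit}, with the second sum in $D$ dropped,
shows that the limits of $u_1$ as $x_3\to\pm\infty$ have the form
$g_\pm(\omega_\pm\cdot x')$. The unit vectors $\omega_\pm$ may be chosen so that
$\omega_+\ne-\omega_-$. Take $\theta\in\R^2$ with $\omega_\pm\cdot\theta=1$.
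Comparing the two limit equations on the line $x'=t\theta$, we see that
$b(g_+')-b(g_-')$ is strictly decreasing on $\R$. It therefore keeps one sign
and stays away from zero on some half-line. The same is then true of
$g_+'-g_-'$, which contradicts the boundedness of $u_1$.
\end{rem}

\end{document}
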